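\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}
\newcommand{\N}{{\cal N}}
\newcommand{\bs}{{\bf s}}

\begin{document}
\title{Sharp two-sided bounds on the success probability of Sisyphus workers with arbitrary fatigue profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Sisyphus model of cognitive fatigue, a worker whose $u$-th operation succeeds with probability $s_u$ must achieve $\N$ consecutive successes. Hod recently obtained an approximate formula, for $s_u\ll1$, for the probability $F(t)$ that the task is unfinished after $t$ operations. We prove that
$$\prod_{u=1}^{t}\lambda(s_u)\leq F(t)\leq\prod_{u=\N}^{t}\lambda\big(\min\{s_{u-\N+1},\ldots,s_u\}\big)$$
for every $\N$, every $t$ and every sequence of probabilities, where $\lambda(s)$ is the decay factor of a worker of constant ability $s$. No smallness, smoothness or monotonicity is assumed, and the function $\lambda$ is optimal on both sides. For a steadily tiring worker the two bounds differ only in $\N-1$ fixed factors, so they determine $F(t)$ at all times up to an explicit constant. We deduce the late-time behavior of $F(t)$ up to its constant prefactor. In particular, for $s_u\propto u^{-\beta}$ the known threshold $\beta=1/\N$ is the first of a sequence of critical exponents $1/\N,\ 1/(\N+1),\ 1/(2\N),\ldots$, and the earlier formula is accurate up to a constant factor if and only if $\beta>1/(\N+1)$.
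\end{abstract}
\maketitle

\section{Introduction}

People who repeat a simple operation for a long time make more errors as the work goes on. This effect, the vigilance decrement, has been documented for many decades \cite{Mack,Warm}. Hod \cite{Hod} proposed to quantify its consequences with a time-dependent version of the Sisyphus random walk \cite{MV}. A worker needs $\N$ consecutive successes, every error erases her progress, and the success probability $s_u$ of her $u$-th operation changes with $u$.

The central quantity is the probability $F(t)$ that the task is unfinished after $t$ operations. Assuming $s_u\ll1$ and passing to a continuum limit, Hod obtained the approximation
\begin{equation}\label{Hod}
F_{\rm H}(t)=\exp\Big[-\int_{\N}^{t}Q(t')dt'\Big]\ ,\qquad Q(u)=s_{u-\N+1}\cdots s_u\ .
\end{equation}
He concluded that the decay law $s_u\sim u^{-1/\N}$ separates workers who are certain to finish from workers who may never do so.

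The same probability appears in the reliability theory of consecutive-$k$-out-of-$n$ systems \cite{CFK}, where its exact recurrence relation is well known \cite{Hwang}. For unequal probabilities, the standard product bounds \cite{EP,FK} are
\begin{equation}\label{classical}
\prod_{u=\N}^{t}\big[1-Q(u)\big]\leq F(t)\leq\prod_{u=\N}^{t}\big[1-(1-s_{u-\N})Q(u)\big]\ ,\qquad s_0\equiv0\ .
\end{equation}
For a tiring worker their ratio diverges with $t$ whenever $\sum_u s_u^{\N+1}=\infty$. Compound Poisson approximations \cite{BCR} control the absolute error, which says little once $F(t)$ is small. The finer bounds of \cite{Mus} concern equal probabilities.

A second approach compares a product of slowly changing matrices with the product of their leading eigenvalues. It underlies the discrete Levinson theorem \cite{BL} and the results of Sun and Wang \cite{SW} on $2\times2$ matrices. Iba \cite{Iba} recently found the survival asymptotics of finite Markov chains whose kernels converge to an irreducible limit, with an expansion in powers of $1/t$. These results are asymptotic and need regularity in time. Moreover, the limiting kernel of an exhausted worker is reducible.

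Our goal is to show that, in the Sisyphus model, the comparison with leading eigenvalues is a pair of {\it exact inequalities}, valid at all times and for {\it all} sequences $s_u$. The lower bound is the harder of the two. The closest inequality of this form known to us is the bound of Lee and Seo \cite{LS} on multivariate independence polynomials of graphs. It applies here when $\N=2$, but it is tight for complete graphs and not for the long paths that occur in the present problem.

\section{Description of the model and of the main result}

We fix $\N\geq2$ \cite{NoteOne}. A {\it profile} is a sequence $\bs=(s_1,\ldots,s_t)$ of numbers in $[0,1]$, and we write $q_u=1-s_u$. The operations are independent. The height of the worker starts at $h_0=0$ and obeys
\begin{equation}
h_u=\begin{cases}h_{u-1}+1&\text{with probability }s_u\ ,\\ 0&\text{with probability }q_u\ .\end{cases}
\end{equation}
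We denote by $F(\bs)$, or by $F(t)$, the probability that $h_u<\N$ for all $u\leq t$. The success probability is $S(t)=1-F(t)$. The function $F$ is continuous and non-increasing in each $s_u$, and $F=1$ for $t<\N$.

Let $M(s)$ be the transition matrix on the heights $0,\ldots,\N-1$. Its only non-zero entries are $M_{k,0}=1-s$ and, for $k<\N-1$, $M_{k,k+1}=s$. Then
\begin{equation}\label{matrix}
F(\bs)=(1,0,\ldots,0)\,M(s_1)\cdots M(s_t)\,(1,\ldots,1)^{T}\ .
\end{equation}
The characteristic equation of $M(s)$ is
\begin{equation}\label{char}
\lambda^{\N}=\sum_{k=1}^{\N}(1-s)s^{k-1}\lambda^{\N-k}\ .
\end{equation}
We denote the spectral radius of $M(s)$ by $\lambda(s)$. For $s<1$ it is the unique positive root of Eq. (\ref{char}). A worker of constant ability $s$ satisfies $F(t)^{1/t}\to\lambda(s)$ \cite{Feller}. The function $\lambda$ is continuous and non-increasing, with $\lambda(0)=1$ and $\lambda(1)=0$.

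Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it For every $t$ and every profile $\bs\in[0,1]^t$,}
\begin{equation}\label{main}
\prod_{u=1}^{t}\lambda(s_u)\ \leq\ F(\bs)\ \leq\ \prod_{u=\N}^{t}\lambda(m_u)\ ,\qquad m_u\equiv\min\{s_{u-\N+1},\ldots,s_u\}\ .
\end{equation}

By continuity it suffices to prove this for $0<s_u<1$, which we assume in the next two sections.

\section{Recurrence relations for deleting and duplicating operations}

The master equation of \cite{Hod} describes what happens when an operation is appended to the end of a profile. In this section we derive two relations that change the length of a profile in its interior.

Suppose first that $\N$ consecutive entries of $\bs$ have the same value $\sigma$. Let $\bs^{(k)}$ be the profile obtained by deleting $k$ of them. The Cayley--Hamilton theorem allows us to substitute $M(\sigma)$ for $\lambda$ in Eq. (\ref{char}) with $s=\sigma$. Inserting the result into Eq. (\ref{matrix}) gives the {\it deletion relation}
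\begin{equation}\label{delete}
F(\bs)=\sum_{k=1}^{\N}(1-\sigma)\sigma^{k-1}F(\bs^{(k)})\ .
\end{equation}

Now let $\bs$ be arbitrary. Write $F=F(\bs)$, $f_u=F(s_1,\ldots,s_{u-1})$ and $g_u=F(s_{u+1},\ldots,s_t)$, and define
\begin{equation}\label{dpi}
d_u=\frac{f_u\,q_u\,g_u}{F}\ ,\qquad
\pi_v=\frac{f_v\,q_v\,s_{v+1}\cdots s_{v+\N-1}\,q_{v+\N}\,g_{v+\N}}{F}
\end{equation}
for $1\leq u\leq t$ and $1\leq v\leq t-\N$. Both are probabilities conditioned on the task being unfinished. The first is the probability of an error at time $u$. The second is the probability of a near miss: errors at times $v$ and $v+\N$, with $\N-1$ successes between them.

Let $\bs^{[u]}$ be the profile of length $t+1$ in which the entry $s_u$ is written twice. We claim the {\it duplication relation}
\begin{equation}\label{dup}
\frac{F(\bs^{[u]})}{F(\bs)}=d_u+s_u-s_u\sum_{v=u-\N}^{u}\pi_v\qquad\text{for}\quad \N<u\leq t-\N\ .
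\end{equation}

To prove it, consider the event that neither the operations before $u$ nor those after $u$ contain $\N$ consecutive successes. For $0\leq i,j\leq\N-1$, let $p_{ij}$ be the probability that this event occurs with exactly $i$ consecutive successes immediately before $u$ and exactly $j$ immediately after $u$. Write $s=s_u$ and $q=q_u$, and let $[\,\cdot\,]$ be the indicator of a condition. Summing over the outcomes of the single or duplicated operation gives
\begin{align}
d_uF&=\sum_{i,j}p_{ij}\,q\ ,\qquad\quad F=\sum_{i,j}p_{ij}\big(q+s[i+j\leq\N-2]\big)\ ,\label{single}\\
F(\bs^{[u]})&=\sum_{i,j}p_{ij}\big(q^2+sq[i\leq\N-2]+qs[j\leq\N-2]+s^2[i+j\leq\N-3]\big)\ .
\end{align}
Since $q+sq=q^2+2sq$, it follows that
\begin{equation}
(d_u+s)F-F(\bs^{[u]})=s\sum_{i,j}p_{ij}\big(q[i=\N-1]+q[j=\N-1]+s[i+j=\N-2]\big)\ .
\end{equation}
The three terms of the last sum equal $F\pi_{u-\N}$, $F\pi_u$ and $F\sum_{v=u-\N+1}^{u-1}\pi_v$, respectively. This proves Eq. (\ref{dup}).

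The numbers $p_{ij}$ do not depend on $s_u$, so Eq. (\ref{single}) also gives
\begin{equation}\label{derF}
\frac{\partial\ln F}{\partial s_u}=\frac{1-d_u}{s_u}-\frac{d_u}{q_u}=\frac{q_u-d_u}{s_uq_u}\ .
\end{equation}
In particular $d_u\geq q_u$, because $F$ is non-increasing in $s_u$.

\section{Failure probabilities of workers with arbitrary profiles}

In this section we prove the theorem. The upper bound follows from the deletion relation, and the lower bound from the duplication relation.

\subsection{The upper bound}

Set $\phi(s)=-\ln\lambda(s)$, a non-negative and non-decreasing function, and let $U(\bs)=\sum_{u=\N}^{t}\phi(m_u)$. We must show that $F\leq e^{-U}$. For $y\geq0$, let ${\cal I}_y$ be the collection of maximal intervals of the set $\{u:\phi(s_u)>y\}$. Counting the windows of length $\N$ inside each interval gives
\begin{equation}\label{layer}
U(\bs)=\int_0^{\infty}\sum_{I\in{\cal I}_y}\big(|I|-\N+1\big)_+\,dy\ ,\qquad x_+\equiv\max\{x,0\}\ .
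\end{equation}

Suppose that one entry, of value $\sigma$, is deleted. For $y<\phi(\sigma)$ one interval loses one point, so the integrand drops by at most $1$. For $y\geq\phi(\sigma)$ the intervals keep their lengths or two of them merge, so the integrand does not drop. Hence the deletion lowers $U$ by at most $\phi(\sigma)$.

We now use induction on $t$. For $t<\N$ we have $F=1$ and $U=0$. For $t\geq\N$, let $\sigma=\max_u m_u$ and replace every $s_u$ by $\min\{s_u,\sigma\}$. This leaves all the $m_u$ unchanged and does not decrease $F$. The new profile has $\N$ consecutive entries equal to $\sigma$. Equation (\ref{delete}) and the induction hypothesis give
\begin{equation}
F\leq\sum_{k=1}^{\N}(1-\sigma)\sigma^{k-1}e^{-U+k\phi(\sigma)}
=e^{-U}\sum_{k=1}^{\N}\frac{(1-\sigma)\sigma^{k-1}}{\lambda(\sigma)^k}=e^{-U}\ ,
\end{equation}
where the last step is Eq. (\ref{char}). This proves the upper bound.

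\subsection{The lower bound}

We embed $\lambda$ in a family of smaller functions $c_\epsilon$, for which the bound is obvious when $\epsilon$ is large. By examining extremal profiles, we then show that $\epsilon$ can be lowered all the way to zero.

\medskip
\noindent{\it Step 1: The family $c_\epsilon$.}
Let $P(b)=b+b^2+\cdots+b^{\N}$. For $\epsilon\geq0$ and $0<s<1$, define $b_\epsilon(s)>0$ and $c_\epsilon(s)$ by
\begin{equation}\label{deform}
P\big(b_\epsilon(s)\big)=\frac{s}{1-s}+\epsilon\ ,\qquad c_\epsilon(s)=\frac{s}{b_\epsilon(s)}\ .
\end{equation}
Equation (\ref{char}) shows that $c_0=\lambda$. The function $c_\epsilon(s)$ is continuous and decreasing in $\epsilon$, so $c_\epsilon\leq1$.

Fix $0<\delta\leq1/(\N+1)$, and call a profile {\it admissible} if its entries lie in $(0,1-\delta]$. For $s$ in this range, $s/(1-s)\leq\delta^{-1}-1$. Since $1\leq bP'(b)/P(b)\leq\N$, we have
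\begin{equation}\label{compare}
\Big(\frac{\delta^{-1}+\epsilon'}{\delta^{-1}+\epsilon}\Big)^{1/\N}\leq\frac{c_\epsilon(s)}{c_{\epsilon'}(s)}\leq\frac{\epsilon'}{\epsilon}\qquad\text{for}\quad0<\epsilon<\epsilon'\ .
\end{equation}
Define
\begin{equation}
Z_\epsilon(\bs)=\frac{F(\bs)}{\prod_{u=1}^{t}c_\epsilon(s_u)}\ ,
\end{equation}
and call $\epsilon$ {\it good} if $Z_\epsilon\geq1$ for all admissible profiles of all lengths.

Admissible profiles satisfy $F\geq\prod_u q_u\geq\delta^t$, and $c_\epsilon\leq\delta$ when $\epsilon$ is large. Thus large values of $\epsilon$ are good. By monotonicity and continuity in $\epsilon$, the good values form a closed half-line $[\epsilon_*,\infty)$. Since $\delta$ can be arbitrarily small, it suffices to prove that $\epsilon_*=0$.

Suppose instead that $\epsilon_*>0$, and define
\begin{equation}\label{constants}
\eta=\min\{\delta^2\epsilon_*,\,1-\delta\}\ ,\qquad
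\theta=1-\frac{\epsilon_*}{(\N+1)(\delta^{-1}+\epsilon_*)}\ ,\qquad
K=\big(\theta\,\delta\,\eta^{\N-1}\big)^2\ .
\end{equation}
All three constants lie in $(0,1)$.

\medskip
\noindent{\it Step 2: An extremal profile.}
Fix $\epsilon\in(\epsilon_*,\epsilon_*+1]$ and an integer $T>2\N$. Because $\epsilon_*$ is good, the first inequality in (\ref{compare}) shows that $Z_\epsilon$ tends to infinity with the length of the profile, uniformly over admissible profiles. At fixed length $t$ we have $Z_\epsilon\geq\delta^t/c_\epsilon(s_u)$ for each $u$, and this diverges as $s_u\to0$ because $\epsilon>0$. Therefore $Z_\epsilon$ attains a minimum over the admissible profiles of length {\it at least} $T$.

Let $\bs$ be a minimizer, of length $t\geq T$, and write $b_u=b_\epsilon(s_u)$ and $c_u=c_\epsilon(s_u)$. Equations (\ref{derF}) and (\ref{deform}) give
\begin{equation}
\frac{\partial\ln Z_\epsilon}{\partial s_u}=\frac{d^*_u-d_u}{s_uq_u}\ ,\qquad d^*_u\equiv\frac{s_u}{q_ub_uP'(b_u)}\ .
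\end{equation}

If $s_u<1-\delta$, this derivative vanishes. Then $d_u=d_u^*$, and consequently $s_u=d_uq_ub_uP'(b_u)\geq q_u^2P(b_u)\geq\delta^2\epsilon_*$. If $s_u=1-\delta$, the derivative is non-positive, so $d_u\geq d^*_u$. In that case $P(b_u)>\delta^{-1}-1\geq\N$, so $b_u>1$. In both cases,
\begin{equation}\label{KKT}
s_u\geq\eta\qquad\text{and}\qquad(b_u-1)(d_u-d^*_u)\geq0\ .
\end{equation}

\medskip
\noindent{\it Step 3: A bound on the near misses.}
We omit the index $u$ for a moment. By (\ref{KKT}),
\begin{equation}
s-c=\frac{s(b-1)}{b}=q\,d^*(b-1)P'(b)\leq q\,d\,(b-1)P'(b)\ .
\end{equation}
Differentiating the identity $(b-1)[1+P(b)]=b^{\N+1}-1$ gives $1+P(b)+(b-1)P'(b)=(\N+1)b^{\N}$. Also, $1/q=1+P(b)-\epsilon$ by Eq. (\ref{deform}). Hence
\begin{equation}\label{gain}
d+s-c\leq dq\Big[\frac1q+(b-1)P'(b)\Big]=dq\big[(\N+1)b^{\N}-\epsilon\big]\leq\theta\,(\N+1)\,dq\,b^{\N}\ .
\end{equation}
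The last step uses $b^{\N}\leq P(b)\leq\delta^{-1}+\epsilon_*$ and $\epsilon>\epsilon_*$.

The duplicated profile $\bs^{[u]}$ is admissible and has length at least $T$. Minimality therefore gives $F(\bs^{[u]})\geq c_uF(\bs)$. Combining this with Eqs. (\ref{dup}) and (\ref{gain}), and using $b_u=s_u/c_u$, we find
\begin{equation}\label{near}
\frac{1}{\N+1}\sum_{v=u-\N}^{u}\pi_v\ \leq\ \theta\,\frac{d_uq_us_u^{\N-1}}{c_u^{\N}}\qquad\text{for}\quad\N<u\leq t-\N\ .
\end{equation}

\medskip
\noindent{\it Step 4: Multiplying along the profile.}
Bound the arithmetic mean in (\ref{near}) from below by the geometric mean, and multiply over $u$. Each $\pi_v$ is at most $1$ and occurs with total exponent at most $1$. Thus
\begin{equation}\label{prodnear}
\prod_{v=1}^{t-\N}\pi_v\ \leq\ \theta^{\,t-2\N}\prod_{u=\N+1}^{t-\N}\frac{d_uq_us_u^{\N-1}}{c_u^{\N}}\ .
\end{equation}

Now insert the definitions (\ref{dpi}). An index $u$ with $\N<u\leq t-\N$ contributes the same factor $f_ug_uq_u^2s_u^{\N-1}$ to both sides. The remaining factors $f_u$ (with $u\leq\N$) and $g_u$ (with $u>t-\N$) on the left equal $1$, because they involve fewer than $\N$ operations. Each of these $2\N$ boundary indices also contributes one factor $q_u\geq\delta$ and at most $\N-1$ factors $s_u\geq\eta$ to the left side. Finally, $1/F$ occurs $t-\N$ times on the left and $t-2\N$ times on the right. After cancellation we obtain
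\begin{equation}
F^{-\N}\big(\delta\,\eta^{\N-1}\big)^{2\N}\leq\theta^{\,t-2\N}\prod_{u=\N+1}^{t-\N}c_u^{-\N}\leq\theta^{\,t-2\N}\prod_{u=1}^{t}c_u^{-\N}\ .
\end{equation}
Equivalently, the minimum satisfies
\begin{equation}\label{growth}
Z_\epsilon(\bs)\geq K\theta^{-t/\N}\geq K\theta^{-T/\N}\ .
\end{equation}

\medskip
\noindent{\it Step 5: Lowering $\epsilon$.}
By (\ref{growth}), {\it every} admissible profile of any length $T>2\N$ satisfies $Z_\epsilon\geq K\theta^{-T/\N}$. The constants (\ref{constants}) depend on neither $\epsilon$ nor $T$, so the same bound holds in the limit $\epsilon\to\epsilon_*$. Put $\epsilon_1=\theta^{1/\N}\epsilon_*<\epsilon_*$. The second inequality in (\ref{compare}) gives
\begin{equation}
Z_{\epsilon_1}\geq(\epsilon_1/\epsilon_*)^{T}Z_{\epsilon_*}\geq K
\end{equation}
for all such profiles.

Take any non-empty admissible profile $\bs$, and let $\bs^r$ consist of $r$ successive copies of it. A sequence without a run of $\N$ successes has no such run inside any copy, so $F(\bs^r)\leq F(\bs)^r$. Therefore $Z_{\epsilon_1}(\bs)^r\geq Z_{\epsilon_1}(\bs^r)\geq K$ for all large $r$, which forces $Z_{\epsilon_1}(\bs)\geq1$.

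Thus $\epsilon_1$ is good, contradicting the definition of $\epsilon_*$. Hence $\epsilon_*=0$, and the proof of the theorem is complete.

\subsection{Sharpness}

For a constant profile, $F(t)^{1/t}\to\lambda(s)$. Consequently $\lambda$ cannot be increased at any point in the lower bound, or decreased at any point in the upper bound, even if a time-independent prefactor is allowed.

The numbers of factors are also optimal. For a constant profile of length $\N$ we have $F=1-s^{\N}$. As $s\to1$, Eq. (\ref{char}) gives $\lambda^{\N}\sim1-s$, so $F<\lambda^{\N-1}$ and the lower bound cannot lose a factor. As $s\to0$ we have $1-\lambda\sim s^{\N}$ [see Eq. (\ref{series}) below], so $F>\lambda^2$ and the upper bound cannot gain one.

Finally, the minimum in $m_u$ cannot be taken over a shorter window. Indeed, $F=1$ whenever every $\N$-th entry of the profile vanishes.

\section{Applications to time-dependent performance decrement}

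In this section we assume that $s_u<1$ for all $u$.

\subsection{Estimates valid at all times}

Let $R(t)=F(t)/\prod_{u\leq t}\lambda(s_u)$. Since $\sum_u\phi(s_u)=\int_0^\infty\sum_{I\in{\cal I}_y}|I|\,dy$, Eqs. (\ref{main}) and (\ref{layer}) give
\begin{equation}\label{gap}
0\leq\ln R(t)\leq\int_0^\infty\sum_{I\in{\cal I}_y}\min\{|I|,\N-1\}\,dy\leq(\N-1)V(t)\ ,
\end{equation}
where, counting the left endpoints of the intervals,
\begin{equation}
V(t)\equiv\int_0^\infty|{\cal I}_y|\,dy=\phi(s_1)+\sum_{u=2}^{t}\big[\phi(s_u)-\phi(s_{u-1})\big]_+\ .
\end{equation}
The quantity $V(t)$ increases only when the worker's ability improves, for example after a rest.

For a steadily tiring worker, $s_1\geq s_2\geq\cdots$, we have $m_u=s_u$. For $t\geq\N$ the theorem then reads
\begin{equation}\label{mono}
\prod_{u=1}^{t}\lambda(s_u)\leq F(t)\leq\prod_{u=\N}^{t}\lambda(s_u)\ .
\end{equation}
The upper bound for a constant profile of length $\N$ shows that $\lambda(s)\geq1-s^{\N}$. The ratio of the two sides of (\ref{mono}) is therefore at most $(1-s_1^{\N})^{-(\N-1)}$. For example, if $\N=10$ and $s_1\leq1/2$, then (\ref{mono}) determines $F(t)$ to within one percent, at all times and for every law of decline.

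The lower bound in (\ref{main}) does not depend on the order of the operations. Suppose that $t\geq\N$ given operations are arranged {\it unimodally}, so that $s_u$ first rises and then falls (monotone orders are included). Each ${\cal I}_y$ then has at most one member, and the integral in (\ref{gap}) is the sum of the $\N-1$ largest values of $\phi(s_u)$. Hence
\begin{equation}\label{order}
F(\text{any unimodal order})\leq\lambda\big(\max_u s_u\big)^{-(\N-1)}\cdot\min_{\text{all orders}}F\ .
\end{equation}
Finding the minimum in (\ref{order}) is the optimal design problem for consecutive-$k$-out-of-$n$:G systems. Its solution is in general not determined by the ranking of the $s_u$ \cite{ZK}. Equation (\ref{order}) shows that sorting is nevertheless optimal up to a factor independent of $t$.

\subsection{Late-time behavior of exhausted workers}

Suppose now that $s_u\to0$. An error at time $T+1$ separates the past from the future, so $F(t)\geq F(T)\,q_{T+1}F(s_{T+2},\ldots,s_t)$ for $t>T$. Applying the lower bound in (\ref{main}) to the last factor gives $R(t)\geq q_{T+1}R(T)$. It follows that $\liminf R\geq\limsup R$, so $R(t)$ has a limit in $[1,\infty]$.

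By (\ref{gap}), this limit is finite if $V(\infty)<\infty$, and in particular if the profile is eventually non-increasing. In that case
\begin{equation}\label{asym}
F(t)=\big[C+o(1)\big]\exp\Big[-\sum_{u=1}^{t}\phi(s_u)\Big]\ ,\qquad1\leq C\leq e^{(\N-1)V(\infty)}\ .
\end{equation}

To make this explicit, multiply Eq. (\ref{char}) by $\lambda-s$. The result is $\lambda^{\N}(1-\lambda)=(1-s)s^{\N}$. For small $s$, the quantity $1-\lambda$ is the small solution of this equation. Lagrange inversion, which is also behind the known Fuss--Catalan series for the roots \cite{DM}, gives the convergent expansion
\begin{equation}\label{series}
\phi(s)=\sum_{k=1}^{\infty}\frac1k\binom{(\N+1)k-1}{k-1}\big[(1-s)s^{\N}\big]^k\equiv\sum_{m}a_ms^m\ .
\end{equation}
The first non-zero coefficients are $a_{\N}=1$, $a_{\N+1}=-1$, $a_{2\N}=\N+\frac12$ and $a_{2\N+1}=-(2\N+1)$. We draw three conclusions for profiles that decrease to zero.

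\medskip
(1) {\it The completion criterion.} By (\ref{asym}) and (\ref{series}), $S(\infty)=1$ if and only if $\sum_us_u^{\N}=\infty$. This qualitative statement also follows from (\ref{classical}). It confirms the power-law threshold of \cite{Hod}. However, the condition $tQ(t)\to0$, stated in Eq. (17) of \cite{Hod}, does not imply $S(\infty)<1$. If $s_u=(u\ln u)^{-1/\N}$ for large $u$, then $tQ(t)\to0$, while (\ref{asym}) gives $F(t)\sim\text{const}/\ln t\to0$.

\medskip
(2) {\it The range of validity of Eq. (\ref{Hod}).} Monotonicity gives $s_u^{\N}\leq Q(u)\leq s_{u-\N+1}^{\N}$. For any monotone interpolation of $Q$, we therefore have $\ln F_{\rm H}(t)=-\sum_{u\leq t}s_u^{\N}+O(1)$. Consequently
\begin{equation}
\ln\frac{F(t)}{F_{\rm H}(t)}=\big[1+o(1)\big]\sum_{u=1}^{t}s_u^{\N+1}+O(1)\ .
\end{equation}
Thus $F_{\rm H}$ is correct up to a bounded factor if and only if $\sum_us_u^{\N+1}<\infty$. Otherwise it underestimates the fraction of unfinished tasks by a factor that tends to infinity.

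\medskip
(3) {\it Power-law fatigue.} Let $s_u=Au^{-\beta}$ for large $u$, with $A,\beta>0$. The terms of (\ref{series}) with $m\beta>1$ together contribute a convergent sum to (\ref{asym}). Each of the finitely many remaining sums equals the corresponding integral, up to a constant and a vanishing error. Hence
\begin{equation}\label{power}
F(t)=\big[C'+o(1)\big]\,t^{-\gamma}\exp\Big[-\sum_{\N\leq m<1/\beta}\frac{a_mA^m}{1-m\beta}\,t^{1-m\beta}\Big]
\end{equation}
for some $0<C'<\infty$. Here $\gamma=a_{1/\beta}A^{1/\beta}$ if $1/\beta$ is an integer, and $\gamma=0$ otherwise.

For $\beta>1/(\N+1)$, Eq. (\ref{power}) establishes the three types of time dependence found in \cite{Hod}. A further factor appears whenever $\beta$ reaches a value $1/m$ with $a_m\neq0$. At the first new threshold, $\beta=1/(\N+1)$, we obtain
\begin{equation}
F(t)=\big[C'+o(1)\big]\;t^{A^{\N+1}}\exp\Big[-(\N+1)A^{\N}t^{1/(\N+1)}\Big]\ .
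\end{equation}
The growing power of $t$ is absent from the continuum formula (\ref{Hod}).

\section{Summary and Discussion}

We have replaced the small-probability approximation (\ref{Hod}) by the inequalities (\ref{main}), which hold for every profile, every task length and every time. The lower bound has a simple meaning. Assign to each operation the decay factor of a worker who stays at that level of ability forever. Then no pattern of fatigue and recovery can bring the failure probability below the product of these factors.

For a steadily tiring worker, the upper bound shows that this product is accurate to within $\N-1$ of its factors. This gives the near-optimality (\ref{order}) of sorted schedules, the late-time law (\ref{asym}), and the critical exponents $\beta=1/\N,\ 1/(\N+1),\ 1/(2\N),\ 1/(2\N+1),\ldots$ of power-law fatigue. The first exponent decides whether all workers finish. The later ones change the law by which the unfinished fraction decays.

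Two limitations remain. The constant $C$ in (\ref{asym}) is bounded explicitly but is not evaluated in closed form. Also, for persistently oscillating profiles the two sides of (\ref{main}) can separate exponentially in $t$, and the classical bounds (\ref{classical}) may then be the tighter ones.

\begin{thebibliography}{99}
\bibitem{NoteOne} For $\N=1$ one has $\lambda(s)=1-s$, and both inequalities in (\ref{main}) are equalities.
\end{thebibliography}

\end{document}
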